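# The Smallest Sub-Planck Cell at Fixed Energy: A Sharp Diffraction Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap of a many-component cat state with its displaced copy approaches the Bessel function $J_0$. We prove that this pattern is asymptotically optimal among all states of an oscillator. For any state with mean photon number $\bar n$ and any level $0\le t<1$, the central region of displacements where the overlap exceeds $t$ has area at least $\pi\rho^2/[4(\bar n+1)]$, where $\rho$ is the first positive root of $J_0(\rho)=t$. The constant is sharp, and no symmetry, purity or shape of the region is assumed. Fock states attain it asymptotically, as do generalized cat states, even when their components overlap. The proof applies a new isoperimetric inequality for planar Fourier transforms to the Husimi-Q function. Through the van Cittert–Zernike theorem, the same inequality shows that a thin ring has the smallest coherence area among incoherent sources of given covariance.

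## I. Introduction

A superposition of distant coherent states can be made orthogonal to itself by a displacement much smaller than the vacuum width. Zurek traced this to interference tiles of area of order $\hbar^2/\mathcal A$, where $\mathcal A$ is the action occupied by the state [1]. Toscano *et al.* connected these tiles to Heisenberg-limited measurement [2]. Ghosh, Sharma and Panigrahi [3] considered $n$ coherent states on a circle of radius $|\alpha|$. Keeping the components distinguishable, $n\lesssim2|\alpha|$, they argued that the overlap tends to $J_0(2|\alpha||\delta|)$, the diffraction pattern of a ring. Later work treats superposed compass states [4], other symmetry groups [5,6] and exact finite-amplitude overlaps [7]. These studies concern particular families. They do not decide whether another state of equal energy has a smaller central cell.

Two kinds of bounds hold for all states. Fisher-information bounds identify Fock states as optimal for displacements of unknown phase [8,9], but concern only infinitesimal displacements. The Mandelstam–Tamm inequality [10] and related bounds [11,12] reach finite displacements, but treat one direction at a time. For a state with quadrature covariance matrix $V$, Mandelstam–Tamm gives a zero-free central cell of area at least $\pi^3/(8\sqrt{\det V})$. Its constant is $3.88$, while the ring gives $4.54$.

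Here we close this gap, at every overlap level, and identify the asymptotic optimizers. The difficulty is that a competing state may lose sensitivity in some directions and gain it in others, so the boundary of its cell is an unknown curve. Zeros of Fourier transforms have been studied for indicator functions of convex bodies [13] and for band-limited functions [14]. Those works concern extremal radii under different constraints. To our knowledge the area inequality below is new.

## II. Results and Discussions

Let $\omega$ be a state of one oscillator with finite mean photon number $\bar n$. Its overlap function is

$$
\chi(\delta)=\operatorname{tr}[\omega D(\delta)],\qquad D(\delta)=e^{\delta a^\dagger-\delta^*a}.
$$

For a probe entangled with an ancilla, $\omega$ is the reduced state. For a mixed probe, the root fidelity with the displaced state is at least $|\chi|$ by Uhlmann's theorem, so our lower bound covers the fidelity too. The generalized cat state, with its exact normalization understood, is

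$$
|cat_{n,\alpha}\rangle\propto\sum_{l=1}^n|\alpha e^{2\pi il/n}\rangle .
$$

Let $j=2.4048\ldots$ be the first zero of $J_0$. Fix $t\in[0,1)$ and define $\rho\in(0,j]$ by $J_0(\rho)=t$. The *central cell* is

$$
\mathcal C_t=\{\delta:\ |\chi(u\delta)|>t\ \text{ for all }0\le u\le1\},
$$

and $|\mathcal C_t|$ is its area in the $\delta$-plane. It lies inside the connected component of $\{|\chi|>t\}$ containing the origin. Normalize $V$ to equal $I/2$ for the vacuum, and put

$$
M=\sqrt{\det V}+\tfrac12\le\bar n+1 .
$$

**Theorem 1.**

(a) Every state satisfies

$$
|\mathcal C_t|\ \ge\ \frac{\pi\rho^2}{4M}\ \ge\ \frac{\pi\rho^2}{4(\bar n+1)}. \tag{1}
$$

(b) The Fock state with $N\ge1$ photons satisfies $|\mathcal C_t|\le\pi\rho^2/(4N)$.

(c) For cat states with even $n\to\infty$ and $n/|\alpha|^2\to0$, one has $\bar n|\mathcal C_t|\to\pi\rho^2/4$.

(d) Suppose $M|\mathcal C_t|\to\pi\rho^2/4$ along a sequence of states, for one value of $t$. Then, after Gaussian unitaries, rescaling, and symmetrization about the origin, their Husimi distributions converge weakly to the uniform distribution on a circle.

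Thus the least area at mean photon number at most $N$ is determined within a factor $1+1/N$. At $t=0$, Eq. (1) improves on Mandelstam–Tamm whenever $\sqrt{\det V}\ge3$.

Theorem 1 rests on a classical inequality. Let $\mu$ be a probability measure on $\mathbb R^2$ with $\int\xi\xi^{\mathsf T}d\mu=I/2$. Write $e_\theta=(\cos\theta,\sin\theta)$ and $\xi=ke_\phi$, with $\phi=0$ at the origin. Set

$$
f(x)=\int\cos(x\cdot\xi)\,d\mu,\qquad r(\theta)=\inf\{r>0:\ f(re_\theta)\le t\}.
$$

Angle brackets $\langle\cdot\rangle$ denote the average over $\theta$, so the central cell of $f$ has area $\pi\langle r^2\rangle$.

We measure the departure of $\mu$ from a uniform ring by the variance $\sigma^2$ of $k$ and by the moments

$$
z_m=\int k^2e^{-im\phi}d\mu .
$$

These satisfy $z_0=1$, $z_2=0$ and $|z_m|\le1$. **All sums over $m$ below run over even integers.** With Bessel functions evaluated at $\rho$, define

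$$
\kappa_m=\frac{2J_m}{\rho J_1},\quad \beta_m=\frac{J_m'}{J_1},\quad g=\frac{\rho^3}{21J_1},\quad T_m=\kappa_m\beta_m|z_m|^2,\quad T=\sum_{m\ge4}T_m .
$$

The weights $g$ and $\kappa_m\beta_m$, $m\geq4$, are positive, as Lemma 2 will show.

**Theorem 2.** Every such $\mu$ satisfies

$$
\frac{\langle r^2\rangle}{\rho^2}\ \ge\ 1+\frac{T}{20}+\frac{g\sigma^2}{400}. \tag{2}
$$

In particular $\langle r^2\rangle\ge\rho^2$, with equality exactly when the symmetrization of $\mu$ is uniform on the unit circle.

If $k\equiv1$, then $f$ solves the Helmholtz equation, and the Faber–Krahn inequality gives the bound $\pi j^2$ for its central nodal domain. A general $\mu$ gives no such equation, so we argue differently.

### *Two elementary estimates*

Bounding the cosine from below by a polynomial is a standard device for quantum speed limits [15]. We need a version with a quadratic remainder. The numerical inputs are $5.783<j^2<5.784$ and $(\sin j)/j>0.279$.

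**Lemma 1.** For $|y|\le j$ and $\lambda\ge0$,

$$
\cos\lambda y\ \ge\ \cos y-\frac{\lambda^2-1}{2}\,y\sin y+\frac{y^4}{42}(\lambda-1)^2 . \tag{3}
$$

*Proof.* We may take $y>0$. Put $u=\lambda y$ and

$$
\psi(u)=\cos u-\cos y+\frac{\sin y}{2y}(u^2-y^2).
$$

We must show $\psi(u)\ge y^2(u-y)^2/42$. The function $\psi$ is the remainder at $x=u^2$ of the tangent line to $h(x)=\cos\sqrt x$ at $x=y^2$. Since

$$
h''(x)=\frac18\int_0^1(1-\tau^2)\cos(\tau\sqrt x)\,d\tau\ \ge\ \frac1{12}-\frac{x}{120},
$$

Taylor's formula gives

$$
\psi(u)\ge(u-y)^2(u+y)^2\,\frac{30-2y^2-u^2}{720}.
$$

For $u\le\pi$ we have $3y^2+u^2<30$, and hence

$$
(u+y)^2(30-2y^2-u^2)\ge y^2(30-2y^2)+u^2(30-3y^2-u^2)\ge18y^2 .
$$

This proves the claim for $u\le\pi$.

For $u\ge\pi$, the derivative of $\psi(u)-y^2(u-y)^2/42$ is at least $-\sin u$, because $(\sin y)/y>0.279>y^2/21$. Its increase from $\pi$ to $u$ is therefore at least $1+\cos u\ge0$. ∎

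**Lemma 2.** Let $q_m=\beta_m/\kappa_m$. For $0<\rho\le j$ and even $m\ge4$, we have $\kappa_m>0$ and $3/2\le q_m\le m/2$. Moreover,

$$
\kappa_4\le0.104,\qquad \kappa_4\le0.107\sqrt g,\qquad (q_4-1)^2q_4\kappa_4^2\le0.0084\,g, \tag{4}
$$

$$
|\beta_2-\kappa_2|\le0.384,\qquad \beta_4\le0.208,\qquad \sum_{m\ge6}\beta_m\le0.02, \tag{5}
$$

$$
\sum_{m\ge6}(q_m-1)^2q_m\kappa_m^2\le(0.205\,\kappa_4)^2,\qquad \sum_{m\ge8}q_m^{3/4}\kappa_m^{1/2}\le0.141\sqrt{\kappa_4}. \tag{6}
$$

*Proof.* Put $v=\rho^2$ and $R_m=\rho J_{m+1}/J_m$ for all integers $m\ge1$. The partial-fraction expansion and the recurrence relation [16] read

$$
R_m=\sum_{l\ge1}\frac{2v}{j_{m,l}^2-v}=\frac{v}{2m+2-R_{m+1}},
$$

where $j_{m,l}>j$ are the positive zeros of $J_m$. Thus $R_m/v$ increases with $v$, starting from $1/(2m+2)$. Since $R_m\to0$ as $m\to\infty$, downward induction gives

$$
\frac v{2m+2}\le R_m\le\frac v{2m+1}<1\qquad(m\ge3).
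$$

The bounds on $q_m$ follow from $2q_m=\rho J_m'/J_m=m-R_m$.

Both $\kappa_2=2R_1/v$ and $\kappa_4/v=2R_1R_2R_3/v^3$ increase with $v$. At $\rho=j$ we have $R_1=2$, and the recurrence gives $\kappa_4=16(6-j^2)/j^4$. Hence

$$
\tfrac12\le\kappa_2\le4/j^2,\qquad \kappa_4\le0.104,\qquad \kappa_4\le0.018\,v .
$$

As $\beta_2=1-\kappa_2$ and $\beta_4\le2\kappa_4$, the first two bounds in (5) follow.

Integrating $\rho J_4'/J_4\le4-v/10$ gives $J_4\le\rho^4e^{-v/20}/384$. Therefore

$$
\kappa_4=42gJ_4/\rho^4\le0.11\,g\,e^{-v/20},
$$

and so $\kappa_4^2\le0.104\times0.11\,g\le0.107^2g$. Also, $q_4\le2-v/20$ implies $(q_4-1)^2q_4\le2e^{-v/8}$. Thus

$$
(q_4-1)^2q_4\kappa_4^2\le2(0.018)(0.11)\,ve^{-7v/40}g\le0.0084\,g .
$$

Finally, $\kappa_{m+2}/\kappa_m=R_mR_{m+1}/v\le v/[(2m+1)(2m+3)]$. This gives

$$
\kappa_6\le0.0585\,\kappa_4,\qquad \kappa_8\le0.00174\,\kappa_4,\qquad \kappa_{m+2}\le0.018\,\kappa_m\quad(m\ge8).
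$$

Using $q_m\le m/2$ and summing geometric tails, the sums in (5) and (6) are at most $0.183\,\kappa_4$, $0.0412\,\kappa_4^2$ and $0.1403\sqrt{\kappa_4}$, respectively. ∎

### *Proof of Theorem 2*

Put $s=r^2/\rho^2$. The function $r$ is lower semicontinuous, hence measurable. We may assume $\langle s\rangle<\infty$, so that $f(r(\theta)e_\theta)=t$ for almost every $\theta$. We use the abbreviations

$$
X^2=T_4,\qquad Y^2=\sum_{m\ge6}T_m,\qquad Z^2=g\sigma^2,\qquad X,Y,Z\ge0 .
$$

**Step 1: a pointwise bound.** For $0<y\le\pi/2$, apply (3) with $\lambda=\sqrt2\,|\xi\cdot e_\theta|$. Since $\int\lambda^2d\mu=1$, we recover the Mandelstam–Tamm inequality $f(\sqrt2\,ye_\theta)\ge\cos y$.

The zeros of $J_0$ satisfy $j_{0,l}<l\pi\le(2l-1)j$ for $l\ge2$. Comparing the infinite products of the two functions factor by factor gives $J_0(\rho)\le\cos(\pi\rho/2j)$. Consequently,

$$
s\ge\frac{\pi^2}{2j^2}>0.85 . \tag{7}
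$$

**Step 2: the basic inequality.** Now take $y=\rho\cos(\theta-\phi)$ and $\lambda=k\sqrt{s(\theta)}$ in (3). Integrating against $\mu$ and dividing by $\rho J_1/2$ yields

$$
sB\ge A+G, \tag{8}
$$

where

$$
A=\int\frac{2(\cos y-t)+y\sin y}{\rho J_1}\,d\mu,\qquad B=\int\frac{k^2\,y\sin y}{\rho J_1}\,d\mu,
$$

$$
G=g\int\cos^4(\theta-\phi)\,(k\sqrt s-1)^2d\mu\ \ge0 .
$$

We use the Jacobi–Anger expansion $\cos y=J_0+2\sum_{m\ge2}i^mJ_m\cos m(\theta-\phi)$ and the identity $y\sin y=-\rho\,\partial_\rho\cos y$. They give

$$
B=1+U,\qquad U=-2\sum_{m\ge4}i^m\beta_m\operatorname{Re}(z_me^{im\theta}),
$$

$$
A=1-2\sum_{m\ge2}i^m(\beta_m-\kappa_m)\operatorname{Re}[(z_m+\epsilon_m)e^{im\theta}],
$$

where $\epsilon_m=\int(1-k^2)e^{-im\phi}d\mu$. By Cauchy–Schwarz,

$$
|\epsilon_m|^2\le\int(1-k)^2d\mu\int(1+k)^2d\mu=4\sigma^2 .
$$

By (5), $|U|\le0.456$. Multiply (8) by $1-U>0$ and average. Using $sU^2\ge U^2-(1-s)_+U^2$, we obtain

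$$
\langle s\rangle\ge\langle(1-U)A\rangle+\langle U^2\rangle+\langle(1-U)G\rangle-\langle(1-s)_+U^2\rangle . \tag{9}
$$

**Step 3: the angular gain.** Parseval's identity gives

$$
\langle(1-U)A\rangle+\langle U^2\rangle=1+2T-2\sum_{m\ge4}\beta_m(\beta_m-\kappa_m)\operatorname{Re}(z_m^*\epsilon_m).
$$

Since $\beta_m|z_m|=\sqrt{q_mT_m}$, the last term has modulus at most

$$
4\sigma\sum_{m\ge4}(q_m-1)\kappa_m\sqrt{q_mT_m}.
$$

We bound the term $m=4$ by (4), and the rest by Cauchy–Schwarz with (6) and (4). The result is

$$
\langle(1-U)A\rangle+\langle U^2\rangle\ge1+2X^2+2Y^2-0.37XZ-0.09YZ . \tag{10}
$$

**Step 4: the radial gain.** Let $\Gamma_p=\int k^p\cos^4(\theta-\phi)\,d\mu$ for $p=0,1,2$. Completing the square in $\sqrt s$ gives

$$
\Gamma_2G\ge g(\Gamma_0\Gamma_2-\Gamma_1^2)=\frac g2\iint(k-k')^2\cos^4(\theta-\phi)\cos^4(\theta-\phi')\,d\mu\,d\mu' .
$$

With $c=\cos2(\phi-\phi')$,

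$$
\langle\cos^4(\theta-\phi)\cos^4(\theta-\phi')\rangle=\frac{17+16c+2c^2}{128}\ge\frac3{128}.
$$

Hence $\langle\Gamma_2G\rangle\ge3Z^2/128$.

Put $w=\operatorname{Re}(z_4e^{4i\theta})\in[-1,1]$. Because $z_2=0$, we have $\Gamma_2=(3+w)/8$. By (5),

$$
1-U\ge0.96+2\beta_4w\ge0.24(3+w)=1.92\,\Gamma_2 .
$$

Therefore

$$
\langle(1-U)G\rangle\ge0.045Z^2 . \tag{11}
$$

**Step 5: the remainder.** Write $U=U_{\rm lo}+U_{\rm hi}$, where $U_{\rm lo}$ contains the harmonics $m=4,6$. Then $U^2\le\frac54U_{\rm lo}^2+5U_{\rm hi}^2$.

For the low harmonics, $\langle U_{\rm lo}^2\rangle=2q_4T_4+2q_6T_6\le4X^2+6Y^2$. So (7) gives

$$
\tfrac54\langle(1-s)_+U_{\rm lo}^2\rangle\le0.75X^2+1.125Y^2 .
$$

For the high harmonics, use $|z_m|\le|z_m|^{1/2}$ and (6):

$$
\sup_\theta U_{\rm hi}^2\le\Big(2\sum_{m\ge8}q_m^{3/4}\kappa_m^{1/2}T_m^{1/4}\Big)^2\le0.08\,\kappa_4Y .
$$

From (8) and $B\ge0.54$ we have $(1-s)_+\le|A-B|/0.54$. Separating the terms in $z_m$ and $\epsilon_m$, Parseval's identity and Lemma 2 give

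$$
\begin{aligned}
\langle|A-B|^2\rangle^{1/2}&\le\Big(2\sum_{m\ge4}\frac{T_m}{q_m}\Big)^{1/2}+2\sigma\Big(2\sum_{m\ge2}(\beta_m-\kappa_m)^2\Big)^{1/2}\\
&\le\sqrt{4T/3}+2\sigma\sqrt{2(0.384^2+0.104^2+0.02^2)} .
\end{aligned}
$$

Thus $\langle(1-s)_+\rangle\le2.2(\sqrt T+\sigma)$. By (4),

$$
5\langle(1-s)_+U_{\rm hi}^2\rangle\le0.88\,\kappa_4Y(\sqrt T+\sigma)\le0.092\,Y\sqrt T+0.1YZ .
$$

Since $Y\sqrt T\le Y^2+X^2/2$, the two parts together satisfy

$$
\langle(1-s)_+U^2\rangle\le0.8X^2+1.22Y^2+0.1YZ . \tag{12}
$$

**Step 6: conclusion.** Substituting (10)–(12) into (9),

$$
\langle s\rangle-1\ge1.2X^2+0.78Y^2+0.045Z^2-0.37XZ-0.19YZ .
$$

The inequalities

$$
0.37XZ\le1.15X^2+0.0298Z^2,\qquad 0.19YZ\le0.73Y^2+0.0124Z^2
$$

leave $0.05(X^2+Y^2)+0.0028Z^2$, which proves (2).

If $\langle s\rangle=1$, then $k=1$ almost surely and all nonzero even angular moments vanish. The symmetrization of $\mu$ is then uniform on the unit circle. Conversely, such a measure has $f(x)=J_0(|x|)$. ∎

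### *Husimi-Q function*

We now prove Theorem 1(a) and (d). A Gaussian unitary changes $|\chi|$ only by an area-preserving linear map of its argument, and it preserves $\det V$. We may therefore assume zero mean and $V=\sqrt{\det V}\,I$.

The Husimi function $Q(\zeta)=\langle\zeta|\omega|\zeta\rangle/\pi$ is a probability density. Antinormal ordering [17] gives

$$
\int|\zeta|^2Q\,d^2\zeta=M,\qquad \int\zeta^2Q\,d^2\zeta=0,\qquad \int e^{\delta\zeta^*-\delta^*\zeta}Q\,d^2\zeta=e^{-|\delta|^2/2}\chi(\delta).
$$

Identify $\mathbb C$ with $\mathbb R^2$, and let $\mu$ be the law of $\xi=i\zeta/\sqrt M$. It satisfies the hypothesis of Theorem 2, and

$$
f(2\sqrt M\,\delta)=e^{-|\delta|^2/2}\operatorname{Re}\chi(\delta)\le|\chi(\delta)| . \tag{13}
$$

Hence $\mathcal C_t$ contains the central cell of $f$, scaled by $1/(2\sqrt M)$. Theorem 2 gives

$$
|\mathcal C_t|\ge\frac{\pi\rho^2}{4M}\Big(1+\frac T{20}+\frac{g\sigma^2}{400}\Big),
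$$

which proves (a).

Under the hypothesis of (d), this inequality forces $\sigma\to0$ and $z_m\to0$ for each even $m\ne0$. Thus $k\to1$ in mean square, and $\int e^{-im\phi}d\mu=z_m+\epsilon_m\to0$ for those $m$. This proves (d).

### *Fock states and generalized cat states*

For the Fock state $|N\rangle$, the overlap is $F(x)=e^{-x/2}L_N(x)$, with $x=|\delta|^2$ and $L_N$ the Laguerre polynomial. We use Sturm comparison with $F_0(x)=J_0(2\sqrt{Nx})$. The two functions solve

$$
(xF')'+(N+\tfrac12-\tfrac x4)F=0,\qquad (xF_0')'+NF_0=0 .
$$

Suppose $F>t$ throughout $[0,x_t]$, where $x_t=\rho^2/(4N)<2$. On this interval,

$$
[x(F'F_0-FF_0')]'=-(\tfrac12-\tfrac x4)FF_0\le0 .
$$

So $F/F_0$ is nonincreasing on $[0,x_t)$, which gives $F(x_t)\le F_0(x_t)=t$, a contradiction. This proves (b).

For (c), let $\Lambda=|\alpha|^2$ and take even $n\ge4$. The photon-number distribution of the cat state is the Poisson law of mean $\Lambda$, conditioned on multiples of $n$ [7]. Rotational symmetry gives $\operatorname{tr}(\omega a)=\operatorname{tr}(\omega a^2)=0$, so $M=\bar n+1$. Even parity makes $\chi$ real.

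Some multiple of $n$ lies within $n=o(\Lambda)$ of $\Lambda$, and its Poisson weight is $e^{-o(\Lambda)}$ by Stirling's formula. For fixed $\eta>0$, Chernoff's bound shows that the numbers with $|N-\Lambda|>\eta\Lambda$ have total Poisson weight $O(e^{-c_\eta\Lambda})$, with $c_\eta>0$. This remains true after weighting by $N+1$. Hence $N/\Lambda\to1$ in mean under the conditioned law, and $M/\Lambda\to1$.

Under $Q$, the variable $|\zeta|^2$ is a mixture, with these weights, of gamma laws of mean and variance $N+1$. It follows that $k^2\to1$ in mean. Since $\mu$ is invariant under rotation by $2\pi/n$, it converges weakly to the uniform ring. The equality in (13) then gives

$$
\chi\big(x/2\sqrt M\big)\longrightarrow J_0(|x|)
$$

uniformly on bounded sets. The function $J_0$ decreases strictly through $t$ at $\rho$, and $\chi$ is real. The rescaled radius of $\mathcal C_t$ therefore tends to $\rho$ uniformly in direction, which proves (c). ∎

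This also establishes the Bessel limit of Ref. [3] without its distinguishability condition. The range $n\lesssim2|\alpha|$ extends to $n=o(|\alpha|^2)$.

### *Wigner tiles and the van Cittert–Zernike theorem*

A state of definite parity has Wigner function $W(\zeta)=\pm(2/\pi)\chi(2\zeta)$. Its central tile, the nodal domain containing the origin, thus contains $\frac12\mathcal C_0$. Use $dx\,dp=2\hbar\,d^2\zeta$, and let $\mathcal A=2\pi\hbar M$ be the action enclosed by a ring of radius $\sqrt M$. Equation (1) becomes

$$
\text{area of the central tile}\ \ge\ \frac{\pi^2j^2}{4}\,\frac{\hbar^2}{\mathcal A}.
$$

This is Zurek's scaling law for the central tile, stated as an inequality. Fock states show that the constant cannot be increased.

Theorem 2 also applies directly to classical light. Consider an incoherent planar source whose normalized intensity has a nonsingular covariance matrix $S$, observed at wavelength $\lambda_0$ and distance $L$. In the paraxial regime, the modulus of the degree of coherence $\gamma$ equals that of the Fourier transform of the intensity at $2\pi\,\Delta\mathbf r/(\lambda_0L)$ [18]. Center the source and apply the linear map $(2S)^{-1/2}$. The central cell of $|\gamma|>t$ then has area at least

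$$
\frac{\rho^2\lambda_0^2L^2}{8\pi\sqrt{\det S}} .
$$

Equality holds for affine images of the uniform thin ring, and only for them. Indeed, equality forces $k\equiv1$ and removes the even harmonics by Theorem 2. It also forces the imaginary part of the transform to vanish on $|x|=\rho$. This removes the odd harmonics, because $J_m(\rho)>0$ for $m\ge1$.

## III. Conclusions

The Bessel pattern of generalized cat states is asymptotically the best that one oscillator allows. At large energy, no state has a smaller central cell to leading order, at any overlap level, even with squeezing, anisotropy or an ancilla. Every asymptotically optimal sequence has a ring-shaped symmetrized Husimi function, up to a Gaussian unitary. The classical inequality behind this result is exact and has a unique optimal source up to affine maps.

Three questions remain open here:

i) We have not identified the exact minimizer at finite energy. Fock states are natural candidates, and they are within a factor $1+1/N$ of it.

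ii) The passage through the Husimi function replaces $\sqrt{\det V}$ by $\sqrt{\det V}+1/2$. We do not know whether this shift can be removed from (1).

iii) The proof uses planar harmonic analysis, and we make no claim about joint displacements of several modes.
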